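\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}

\title{The Power and Limits of Static Pricing in Loss Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to price a network of reusable resources. Customers from $M$ classes arrive as Poisson processes, buy when the posted price is below their valuation, and hold a bundle of resources for a generally distributed time. A customer whose bundle is unavailable is lost. We allow any downward-closed constraint on the customers who can be in service together, which covers all multi-resource loss networks. The seller maximizes long-run average revenue.

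With a single resource, one fixed price per class is known to earn a constant fraction of the optimal dynamic revenue. We determine what remains of this guarantee in a network. Static pricing always earns at least $(2-o(1))\ln\ln M/\ln^2M$ of the optimal dynamic revenue, whatever the number of resources, the capacities, the bundles, and the valuation and service time distributions. This order is the best possible, even with uniform valuations and exponential service times, and no reversible policy improves on it. In particular, no constant guarantee exists. We also give static prices with a polylogarithmic guarantee that are computed without knowing how the classes interact. Finally, we show that fixed prices and fixed routes come within a polylogarithmic factor of dynamic pricing with dynamic routing.
\end{abstract}

\section{Introduction}

Many services rent out several resources at once. A job on a cloud platform holds processors, memory, and accelerators together. A connection in a communication network holds bandwidth on every link of its path. These resources are \emph{reusable}, since they come back when the service ends, and a customer who cannot be served on arrival usually goes elsewhere. Such systems are known as \emph{loss networks} \citep{kelly}.

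An optimal pricing policy for a loss network reacts to who is in service and to how long they have been there. It can anticipate which sales would block others and steer the system toward states that leave room for valuable customers. It is also very hard to compute, explain, or operate. A \emph{static} policy posts one price per customer class and never changes it. We ask how much revenue this simplicity can cost.

For a single resource the cost is small. \citet{es} prove that static pricing earns at least $15/19$ of the optimal dynamic revenue for any number of classes with regular valuations. In networks, they obtain a guarantee of $2^{-L}$ when each class needs at most one unit of each of at most $L$ resources. They also show that both of their static policies can be arbitrarily bad in general, and they ask whether the best static policy has a constant guarantee. For arbitrary constraints, the best guarantee we know for reusable resources decays like the square root of the number of products, and it allows admission decisions to depend on the state \citep{ann}.

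We settle the order of the guarantee for all loss networks. Our model has $M$ classes and an arbitrary downward-closed set of feasible states. Service times are general, and valuations need not be regular. Our contributions are listed below and in Table~\ref{tab:main}.

\begin{enumerate}
\item We prove that static pricing earns at least $(2-o(1))\ln\ln M/\ln^2M$ of the optimal dynamic revenue in every loss network. The bound depends on the instance only through $M$. If all valuations per unit of time lie within a factor $\Delta$ of each other, one factor $\ln M$ can be replaced by $O(1+\ln\Delta)$.

\item We show that both bounds are tight up to an absolute constant. No constant guarantee exists, even when every class uses at most one unit of each resource. The same limit applies to all reversible policies, including static prices combined with booking limits. The worst-case cost of restricting to these insensitive policies therefore has the same order as that of static pricing.

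\item We construct a short list of static policies from the demand curves and the number $c_j$ of class $j$ customers that fit on their own. The list uses no other information about the network. Its average revenue is at least $1/(8\log_2^2(8n))$ of the optimum, where $n=\sum_jc_j$. Yet approximating the optimal revenue itself is NP-hard, even within $M^{1-\epsilon}$.

\item We allow each class to be served on several routes. Fixed prices with fixed routing probabilities earn $\Omega(1/\ln^3P)$ of the revenue of dynamic pricing with dynamic routing and repacking, where $P$ is the number of class--route pairs.
\end{enumerate}

The usual way to prove a guarantee is to show that every class is rarely blocked. We do not attempt this, and the policies we analyze may block most arrivals. Instead, we read the normalizing constant of the product-form distribution in two ways. It counts the feasible subsets of a Poisson population, so it is exponentially large when a dynamic policy can serve many customers. Its logarithm is also controlled by the mean occupancy of a static policy. Comparing the two readings gives the guarantee.

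\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c}
\textbf{Setting} & \textbf{Guarantee} & \textbf{Upper bound} & \textbf{Theorem}\\\hline\hline
Any network & $(2-o(1))\frac{\ln\ln M}{\ln^2M}$ & same order & \ref{thm:main}, \ref{thm:tight}\\
Any network, spread $\Delta\ge2$ & $\Omega\big(\frac{\ln\ln M}{\ln M\,\ln\min\{\Delta,M\}}\big)$ & same order & \ref{thm:main}, \ref{thm:tight}\\
Prices oblivious to the network & $\frac{1}{8\log_2^2(8n)}$ & $O\big(\frac{\ln\ln n}{\ln^2n}\big)$ & \ref{thm:list}, \ref{thm:tight}\\
Routing & $\Omega\big(\frac1{\ln^3P}\big)$ & $O\big(\frac{\ln\ln P}{\ln^2P}\big)$ & \ref{thm:routing}, \ref{thm:tight}
\end{tabular}
\caption{Fraction of the optimal dynamic revenue earned by static pricing.}\label{tab:main}
\end{table}

\subsection{Literature Review}

Our work builds on static pricing for reusable resources and on online selection under general constraints.

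\emph{Single resource:} \citet{pt} show that static pricing is asymptotically optimal with many small customers. \citet{lr} give non-asymptotic guarantees for static admission rules derived from a linear program. \citet{bes} prove the $15/19$ guarantee for one class with exponential service times, and \citet{es} extend it to many classes and general service times. \citet{bmz} study how much a second price helps at large capacity.

\emph{Multi-resource:} \citet{pl} establish the asymptotic optimality of static prices in networks, and \citet{is} analyze state-dependent admission when requests are small. \citet{bm} give guarantees that depend on the number of resources a product uses. \citet{es2} treat static policies in vehicle sharing networks. Closest to our setting, \citet{ann} use Gibbs distributions to design stationary contention resolution schemes, which yield policies for reusable products. Relative to a fluid relaxation, they obtain $1/(L+1)$ for hypergraph matchings of rank $L$ and order $1/\sqrt N$ for downward-closed constraints on $N$ elements. They show that no contention resolution scheme improves the latter order. Their model also covers assortments and product-dependent durations, which ours does not. \citet{bjp} study the state-dependent policies that preserve insensitivity.

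\emph{Downward-closed prophet inequalities:} In the one-shot problem, $N$ items arrive once and never leave. \citet{bik} show that the competitive ratio is $\Omega(\log N/\log\log N)$, and \citet{rub} shows that it is $O(\log^2N)$. \citet{rs} nearly close the gap, and \citet{zhang} proves that the answer is $\Theta(\log^2N/\log\log N)$. The algorithms in these papers adapt to their past selections, and the hard instances for this order rely on an adversarial arrival sequence. Our policies do not adapt, and our arrivals are stationary, so neither of our main theorems follows from theirs.

We do use several ideas from this line of work and from combinatorics. The reduction to value thresholds follows \citet{rub}. \citet{zhang} also gains the factor $\log\log N$ from an exponential moment with a logarithmic base. Our hard instances use the layered encodings of \citet{rs} and \citet{zhang}, including Zhang's requirement that the agreement of two codewords be summable after their first difference. These encodings are relatives of tree codes \citep{schulman}. Our sharp guarantee uses the container method \citep{bms,st}, with containers defined by conditional marginals of a Gibbs distribution as in \citet{cs}. The routing result uses correlation rounding \citep{rt}.

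\section{Model and Preliminaries}\label{sec:model}

A seller serves $M$ customer classes. The vector $x\in\mathbb Z_+^M$ counts the customers of each class in service, and it must stay in a finite set $\X$. We assume that $\X$ contains every unit vector $e_j$ and is downward closed, meaning that $0\le x'\le x\in\X$ implies $x'\in\X$. The main example is $\X=\{x:\mathbf Ax\le\mathbf C\}$, where $\mathbf C$ lists the capacities and column $j$ of $\mathbf A$ is the bundle of class $j$. Such a network is \emph{unit-bundle} if $\mathbf A$ has entries in $\{0,1\}$.

Class $j$ arrives at Poisson rate $\Lambda_j$. Its valuations have a continuous distribution function $F_j$ on $[0,\infty)$ with $\sup_pp(1-F_j(p))<\infty$. Its service times have an arbitrary distribution with mean $1/\mu_j\in(0,\infty)$. Arrivals, valuations, and service times are independent. A class $j$ arrival in state $x$ is served, and pays the posted price, if $x+e_j\in\X$ and her valuation is at least that price. The system starts empty.

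A \emph{dynamic} policy may base its prices on the entire past, including elapsed service times and its own randomness. An \emph{inventory-based} policy looks only at $x$. A \emph{static} policy posts one deterministic price for each class, where an infinite price closes the class. Let $\R^*$ and $\R^{sta*}$ be the suprema of the long-run average expected revenue (taken as a limit superior) over dynamic and static policies.

It is convenient to measure prices per unit of time. A price $p$ for class $j$ has \emph{price rate} $v=\mu_jp$ and induces the offered load
\[
\rho_j(v):=\frac{\Lambda_j}{\mu_j}\big(1-F_j(v/\mu_j)\big).
\]
For $0<y\le\rho_j(0)$, let $v_j(y):=\max\{v:\rho_j(v)\ge y\}$, which induces exactly the load $y$. Let $r_j(y):=yv_j(y)$ and $r_j(0):=0$. We write $r_j^+(y)$ for the supremum of $r_j$ over loads that are at most $y$. A static policy is identified with its load vector $y$.

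We use the notation $|y|=\sum_jy_j$, $y^x=\prod_jy_j^{x_j}$, and $x!=\prod_jx_j!$. For a set $W$ of classes, $y_W$ agrees with $y$ on $W$ and is zero elsewhere. By insensitivity (Appendix~\ref{app:known}), the stationary distribution under $y$ is
\begin{equation}\label{eq:product}
\Prb_y(x)=\frac{y^x}{x!\,Z(y)},\qquad Z(y):=\sum_{x\in\X}\frac{y^x}{x!}.
\end{equation}
The mean occupancy is $m(y):=\E_y|x|$, and the revenue is
\[
\R(y)=\sum_jr_j(y_j)\,\Prb_y(x+e_j\in\X)=\sum_jv_j(y_j)\,\E_y x_j .
\]
The following facts are used throughout.

\begin{lemma}\label{lem:basic}
Let $N$ be a vector of independent Poisson variables with means $y$.
\begin{enumerate}
\item[(i)] $\R(y)\ge\sum_jr_j(y_j)\Prb(N+e_j\in\X)\ge e^{-|y|}\sum_jr_j(y_j)$.
\item[(ii)] $m(y)\ge|y|/(1+|y|)$. If $y_j\le\rho_j(\tau)$ for all $j$, then $\R(y)\ge\tau\,m(y)$.
\item[(iii)] $\ln Z(y)\le t|y|+m(y)\ln(1/t)$ for all $t\in(0,1]$. In particular, if $m(y)\le\bar m$ and $|y|\le a\bar m$ with $a\ge1$, then $\ln Z(y)\le\bar m(1+\ln a)$.
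\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\Prb_y$ is the law of $N$ conditioned on $N\in\X$, and $N+e_j\in\X$ implies $N\in\X$. For (ii), note that $m(y)\ge1-1/Z(y)$ and $Z(y)\ge1+|y|$. Also, $y_j\le\rho_j(\tau)$ implies $v_j(y_j)\ge\tau$ for every open class. For (iii), the function $s\mapsto\ln Z(e^sy)$ is convex with slope $m(y)$ at $s=0$. Hence $\ln Z(y)\le\ln Z(ty)+m(y)\ln(1/t)$, and $Z(ty)\le e^{t|y|}$. Take $t=1/a$ for the last claim.
\end{proof}

An instance has \emph{spread} at most $\Delta$ if there is a $v_0>0$ such that, for every class $j$, the valuation multiplied by $\mu_j$ lies in $[v_0,\Delta v_0]$. The case $\Delta=\infty$ imposes no restriction. Our object of study is
\[
G(M,\Delta):=\inf\frac{\R^{sta*}}{\R^*},
\]
where the infimum is over all instances with at most $M$ classes and spread at most $\Delta$.

\section{General Networks and General Valuations}\label{sec:main}

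In this section we write $S:=\R^{sta*}$, $B:=\lceil6\ln(18M)\rceil$, and $A:=2BM$.

\textbf{Static Policy Construction.} We use three kinds of static policies. A \emph{premium} policy charges every class a price rate of at least $2S$. Customers who accept such prices are so rare that they seldom block each other. A \emph{bulk} policy starts from a state $x\in\X$, opens only the classes with $x_j>B$, and gives each of them a load of at most $x_j/2$. It also blocks rarely. A \emph{threshold} policy is specified by a price rate $\tau$ and a set $W$ of open classes. Its load vector is $y^\tau_W$, where
\[
y_j^\tau:=\min\{2B,\rho_j(\tau)\}.
\]
Thus, it charges the same rate $\tau$ to all open classes and raises the price of any class whose load would exceed $2B$. Threshold policies may block heavily, and they are the core of the analysis.

\textbf{Main Result.} One of these policies always earns a polylogarithmic fraction of the optimum.

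\begin{theorem}\label{thm:main}
As $M\to\infty$, uniformly over $\Delta\in[1,\infty]$,
\[
G(M,\Delta)\ge(1-o(1))\,\frac{\ln\ln M}{\ln M\cdot\min\{1+\ln\Delta,\ \frac12\ln M\}} .
\]
In particular, $\R^{sta*}/\R^*\ge(2-o(1))\ln\ln M/\ln^2M$ in every loss network with $M$ classes. Moreover, for every $M$,
\[
\R^*/\R^{sta*}\le9+\big(1+\tfrac12\ln(2A)\big)\log_2(2A).
\]
\end{theorem}

\textbf{Comparison to Prior Results.} The network guarantees of \citet{es} and \citet{ann} are measured against a fluid relaxation. Theorem~\ref{thm:main} cannot be proved in this way. Following \citet{bik}, take $k$ groups of $k$ classes, each with maximum load $1/k$ and valuation rates in $[1,2]$. Let every two classes from different groups share a resource of capacity one. The fluid value is at least $k=\sqrt M$. However, no policy earns more than twice the expected maximum of $k$ Poisson variables with mean one, which is $O(\ln M)$. We therefore need a benchmark that respects feasibility in every realization. We have not optimized the lower-order terms, and the known constants for a single resource or small bundles remain much stronger in those settings.

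\subsection{Proof of Theorem~\ref{thm:main}}

We first bound $\R^*$ by looking at the system at a single instant. Fix $H>0$ and define, for $\tau,y\ge0$,
\[
\Pi_j(\tau):=\sup_{v\ge0}\,(v-\tau)^+\rho_j(v),\qquad
\tilde r_j(y):=\inf_{0\le\tau\le H}\{\tau y+\Pi_j(\tau)\}.
\]
The function $\tilde r_j$ is concave. Its right derivative $\varphi_j$ is the ironed virtual value of \citet{myerson}, measured per unit of time and truncated to $[0,H]$. For each class, let $z_{j,1}<z_{j,2}<\cdots$ be the points of an independent unit-rate Poisson process on $(0,\infty)$. These represent the customers who would be present if capacity were unlimited, ranked from the highest valuation down. Omitted proofs for this section are in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:snapshot}
For every $H>0$, the following hold.
\begin{enumerate}
\item[(i)] $\varphi_j$ is non-increasing with values in $[0,H]$, and $\varphi_j(z)\le\tau$ whenever $z\ge\rho_j(\tau)$.
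\item[(ii)] $\int_0^y\varphi_j(z)\,dz\le2r_j^+(y)$ for all $y>0$.
\item[(iii)] $\R^*\le\sum_j\Pi_j(H)+\E\max_{x\in\X}\sum_j\sum_{i=1}^{x_j}\varphi_j(z_{j,i})$.
\end{enumerate}
\end{lemma}

For $N\in\mathbb Z_+^M$, let
\[
f(N):=\max\{|x|:x\in\X,\ x\le N\}
\]
be the largest number of customers from the population $N$ who can be served together. Let $N^\tau$ be a vector of independent Poisson variables with means $y^\tau$. Premium and bulk policies account for everything in Lemma~\ref{lem:snapshot}(iii) except a family of unweighted problems. This step removes all dependence on the capacities.

\begin{lemma}\label{lem:reduce}
$\R^*\le8S+\int_0^{2S}\E f(N^\tau)\,d\tau$.
\end{lemma}

The next lemma connects $f$ to the product form.

\begin{lemma}\label{lem:entropy}
If $N$ has independent Poisson coordinates with means $y$, then $\E f(N)\le\log_2Z(y)$.
\end{lemma}

\begin{proof}
Write $\binom Nx=\prod_j\binom{N_j}{x_j}$. Since $\E\binom Nx=y^x/x!$, we have $Z(y)=\E\sum_{x\in\X}\binom Nx$. If $x^*$ attains $f(N)$, downward closure gives
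\[
\sum_{x\in\X}\binom Nx\ge\sum_{x\le x^*}\binom{x^*}x=2^{f(N)}.
\]
Now apply Jensen's inequality.
\end{proof}

For $a\ge1$, let $g(a)$ be the supremum of $\E f(N)/\bar m$ over all networks, mean vectors $y$, and numbers $\bar m>0$ such that
\begin{equation}\label{eq:hyp}
|y|\le a\bar m\qquad\text{and}\qquad m(y_W)\le\bar m\ \text{ for every set $W$ of classes}.
\end{equation}
Lemmas~\ref{lem:basic}(iii) and~\ref{lem:entropy} give $g(a)\le\log_2(ea)$, using only the policy that opens every class. The freedom to close classes yields a further factor, which is needed for a tight result.

\begin{lemma}\label{lem:container}
As $a\to\infty$, $g(a)\le(1+o(1))\ln a/\ln\ln a$.
\end{lemma}

We now combine these lemmas. By Lemma~\ref{lem:basic}(ii), every threshold policy satisfies $m(y^\tau_W)\le S/\tau$. Since $|y^\tau|\le A$, we get $\E f(N^\tau)\le(S/\tau)\,g(A\tau/S)$ for $\tau\ge S/A$. For smaller $\tau$ we use $\E f(N^\tau)\le A$. Substituting $a=A\tau/S$ in Lemma~\ref{lem:reduce} yields
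\[
\frac{\R^*}{S}\le9+\int_1^{2A}\frac{g(a)}a\,da .
\]
The bound $g(a)\le\log_2(ea)$ gives the explicit inequality in the theorem. Because $\ln A=(1+o(1))\ln M$, Lemma~\ref{lem:container} bounds the right-hand side by $(\frac12+o(1))\ln^2M/\ln\ln M$.

Finally, suppose that the spread is at most $\Delta<\infty$. For all $\tau\le2S$, we have $\E f(N^\tau)\le(S/\tau)\,g(2A)$. Moreover, $y^\tau$ is constant for $\tau\le v_0$ and zero for $\tau\ge\Delta v_0$. In Lemma~\ref{lem:reduce}, the integral over $[0,\min\{v_0,2S\}]$ is therefore at most $S\,g(2A)$, and the rest is at most $S\,g(2A)\ln\Delta$. Lemma~\ref{lem:container} completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Why Does Static Pricing Perform Well?}

A static policy accepts every paying customer who fits, so it can walk into states that block almost everything. However, it also leaves those states, and in the long run it visits each state in proportion to the weight in \eqref{eq:product}. If $k$ customers can typically be served together, then so can each of their $2^k$ subsets, and the total weight is at least $2^k$. States with far fewer than $k/\ln M$ customers cannot carry this weight, because there are too few of them. The system is thus pulled toward large states without any control. This accounts for one logarithm. The other arises because the product form responds to the number of customers and not to their value, so a threshold policy captures one price scale at a time. We next show that both losses are real.

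\section{Limitation of Static Pricing}\label{sec:tight}

We prove the matching bound for a larger class of policies. With exponential service times, call an inventory-based policy \emph{reversible} if its stationary distribution satisfies detailed balance:
\[
(x_j+1)\mu_j\Prb(x+e_j)=\lambda_j(x)\Prb(x),
\]
where $\lambda_j(x)\le\Lambda_j$ is the rate of class $j$ sales in state $x$. This class contains static policies, static prices combined with any downward-closed admission region, and the balanced policies used to preserve insensitivity \citep{bjp,zachary}.

\begin{theorem}\label{thm:tight}
There is an absolute constant $C$ with the following property. For all sufficiently large $M$ and all $\Delta\in[2,\infty]$, there is a unit-bundle network with at most $M$ classes, spread at most $\Delta$, uniform valuations, and exponential service times in which every reversible policy earns at most
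\[
\frac{C\ln\ln M}{\ln M\cdot\min\{\ln\Delta,\ln M\}}\;\R^* .
\]
Together with Theorem~\ref{thm:main}, this determines $G(M,\Delta)$ up to a constant factor. In particular, $G(M,\infty)=\Theta(\ln\ln M/\ln^2M)$.
\end{theorem}

The idea is to build a network in which customers must be admitted in a particular order. A dynamic policy can enforce this order. A reversible policy looks the same forward and backward in time, so it cannot.

\subsection{Proof of Theorem~\ref{thm:tight}}

\textbf{Layered Networks.} Fix an integer $T\ge1$ and a power of two $q$ with $4T^2\le q<8T^2$. Take a finite set of \emph{positions}, partitioned into non-empty layers $1,\dots,T$. Position $i$ has weight $\omega_i$ equal to the reciprocal of the size of its layer, so each layer has total weight one.

A \emph{message} $w$ assigns a symbol $w_i\in\mathbb F_q$ to each position. Position $i$ has a linear map $h_i$ that depends only on the symbols in earlier layers, and its \emph{label} under $w$ is $(w_i,h_i(w))$. There is one class for each position and each label it can take. A state is feasible if it has at most one customer per class and some message produces the labels of all its customers. This is a unit-bundle network. Indeed, give each class its own resource of capacity one, and give each minimal infeasible set $U$ of classes a shared resource of capacity $|U|-1$.

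A class at position $i$ in layer $t$ has exponential service rate $\mu_t=\Gamma^t$, arrival rate $\mu_t/T$, and valuations uniform on $[\omega_i/\mu_t,2\omega_i/\mu_t]$. Here $\Gamma$ is a large multiple of $4T$.

We call the network \emph{$\gamma$-decodable} if the following holds for every non-zero message $w$. If $t$ is the first layer in which $w$ is non-zero, then the positions $i$ in layers after $t$ with $h_i(w)=0$ have total weight less than $\gamma$.

\begin{lemma}\label{lem:rev}
In a $\gamma$-decodable network, every reversible policy earns at most $2(\gamma+2)$.
\end{lemma}

\begin{proof}
Give each customer the weight of her position. The revenue is at most twice the expected weight in service. Say that layer $t$ is \emph{pinned} in state $x$ if the customers in later layers have total weight at least $\gamma$. Customers in unpinned layers have total weight less than $\gamma+1$, since the first unpinned layer holds weight at most one and all later layers together hold less than $\gamma$.

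Suppose that layer $t$ is pinned in $x$. Then any two messages consistent with $x$ agree on layers $1,\dots,t$, since otherwise their difference would violate decodability. Hence at most one class can be added to $x$ at each position of layer $t$.

Adding a customer does not change whether her own layer is pinned. Detailed balance gives $\Prb(x+e_j)\le\Prb(x)/T$. Writing $\omega(j)$ for the weight of class $j$, the expected weight in pinned layers is
\[
\sum_x\ \sum_{\substack{j:\ x+e_j\in\X,\\ \text{layer of $j$ pinned in $x$}}}\omega(j)\,\Prb(x+e_j)
\le\frac1T\sum_x\Prb(x)\sum_i\omega_i=1 .\qedhere
\]
\end{proof}

A dynamic policy can instead keep a constant fraction of every layer occupied. It periodically empties the later layers, which turn over much faster, and refills an earlier layer while all $q$ symbols are still available at each position. The next two lemmas are proved in Appendix~\ref{app:tight}.

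\begin{lemma}\label{lem:dyn}
If $\Gamma$ is sufficiently large, an inventory-based policy earns at least $T/8$.
\end{lemma}

These two lemmas already rule out a constant guarantee.

\begin{example}
Let each layer have one position, and let $h_i(w)$ list all earlier symbols. The classes are the non-root vertices of a $q$-ary tree of depth $T$, and a set of customers is feasible when it lies on one root-to-leaf path. One resource of capacity one for each class and for each incomparable pair of vertices enforces this. The network is $1$-decodable, so $\R^{sta*}/\R^*\le48/T$. It has $M\le2(8T^2)^T$ classes, so this ratio is $O(\ln\ln M/\ln M)$.
\end{example}

To gain the second logarithm, we need many more layers for the same number of classes. We let the layers grow geometrically, so that each position carries only a short summary of the earlier symbols.

\begin{lemma}\label{lem:code}
Let $K,D\ge1$, $T=KD$, and $\sigma=\lceil2\log_2K\rceil$. There is a $36$-decodable network with $T$ layers, spread at most $2^K$, and at most $D2^Kq^{4D+\sigma+2}$ classes.
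\end{lemma}

Choose
\[
K=\big\lfloor\min\{\log_2\Delta,\tfrac14\ln M\}\big\rfloor,\qquad
D=\Big\lfloor\frac{\ln M}{40\ln\ln M}\Big\rfloor .
\]
For large $M$ we have $q\le\ln^4M$. The logarithm of the number of classes is then at most $(0.18+0.4+o(1))\ln M\le\ln M$. By Lemmas~\ref{lem:rev} and~\ref{lem:dyn}, every reversible policy earns at most $608\,\R^*/(KD)$. This proves Theorem~\ref{thm:tight}. \qed

\medskip
We note that the networks in Theorem~\ref{thm:tight} have large bundles and may have exponentially many resources. The theorem does not determine the best guarantee as a function of the bundle size.

\section{Computing Static Policies}\label{sec:list}

The policies in Section~\ref{sec:main} require a search over states $x$ and sets $W$. We now give up the factor $\ln\ln M$, and the independence from capacities, in exchange for prices that need almost no knowledge of the network.

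Let $c_j:=\max\{x_j:x\in\X\}$, $n:=\sum_jc_j$, and $b:=\max_jr_j^+(c_j)$. Set $H:=2Mb$, $\kappa:=\lceil\log_2(8Mn)\rceil$, and $\tau_k:=2^{-k}H$. We form the following list of policies.
\begin{itemize}
\item Policy $0$ charges each class $j$ a price rate $v\ge H$ with $v\rho_j(v)\ge\Pi_j(H)/2$.
\item For $k=1,\dots,\kappa$, policy $k$ has loads $y_j^k:=\min\{c_j,\rho_j(\tau_k)\}$.
\end{itemize}
Building the list requires only one-dimensional maximizations and inversions of each demand curve. Given these, it takes time polynomial in $M$ and $\log n$.

\begin{theorem}\label{thm:list}
The list has at most $2\log_2(8n)$ policies and depends on $\X$ only through $c_1,\dots,c_M$. Its average revenue is at least $\R^*/(8\log_2^2(8n))$.
\end{theorem}

The proof is in Appendix~\ref{app:ext}. A seller who draws one policy from the list at random and keeps it obtains this guarantee in expectation.

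Finding good prices is therefore easier than evaluating them. Given a graph, create a class for each vertex and a resource of capacity one for each vertex and each edge. Let $\Lambda_j=\mu_j=1$, with valuations uniform on $[1,2]$. Then $\R^*$ is within a factor of two of the independence number, which is NP-hard to approximate within $M^{1-\epsilon}$ \citep{zuck}. There is no conflict with Theorem~\ref{thm:list}, because the system may take a very long time to reach steady state. All of our guarantees concern the long run.

\section{Networks with Routing}\label{sec:routing}

In many networks a customer can be served in several ways, such as on different paths or machines. Suppose that each class has a finite, non-empty set of routes, and that valuations and service times do not depend on the route. We call a class--route pair a \emph{product} and let $P\ge2$ be the number of products. The feasible product counts form a finite downward-closed set $\mathcal Y\subset\mathbb Z_+^P$ that contains the unit vectors.

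A dynamic policy now also chooses routes, and it may move customers between routes at any time. A static policy posts one price per class and draws each buyer's route from a fixed class-dependent distribution. If that route does not fit, the customer is lost and pays nothing.

\begin{theorem}\label{thm:routing}
There is an absolute constant $c>0$ such that $\R^{sta*}/\R^*\ge c/\ln^3P$ in every network with routing.
\end{theorem}

The new difficulty is that a static policy must divide each class among its routes in advance, while the dynamic policy coordinates them. We show that, after conditioning on the products of a small sample of the customers in a large feasible state, a short run of further products is nearly independent. The conditional marginals then serve as static loads. The proof is in Appendix~\ref{app:ext}.

\section{Conclusion}

We have shown that the worst-case ratio between static and dynamic pricing in loss networks with $M$ classes is $\Theta(\ln\ln M/\ln^2M)$. The guarantee requires no structure beyond downward closure and no regularity of the valuations. Improving its order requires policies that are not reversible. Polylogarithmic guarantees also hold for prices that ignore the network and for static routing.

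Several questions remain open. We do not know the leading constant of $G(M,\infty)$, and our bounds for routing differ by a factor of order $\ln P\ln\ln P$. It would also be valuable to allow customers to substitute between products, and to identify the networks in which static policies reach their steady-state revenue quickly.

\appendix

\section{Existing Results}\label{app:known}

We rely on the following standard facts.
\begin{enumerate}
\item \textbf{Insensitivity.} Under static loads $y$ and a finite downward-closed set $\X$, the long-run distribution of $x$ is \eqref{eq:product} for all service time distributions with the given means \citep{kaufman,zachary}.
\item \textbf{Poisson tails.} For an integer $i\ge1$, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\Prb(\mathrm{Poi}(i/2)\ge i)\le e^{-i/6},\qquad \Prb(\mathrm{Poi}(2i)\le i)\le e^{-0.3i}.
\end{equation}
In addition, $\Prb(\mathrm{Poi}(i)\ge i)\ge1/2$ \citep{teicher}.
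\item \textbf{Poincar\'e inequality.} If $N$ has independent Poisson coordinates with means $y$ and $f$ is bounded, then $\mathrm{Var}f(N)\le\sum_jy_j\E(f(N+e_j)-f(N))^2$ \citep[Chapter 18]{lp}.
\end{enumerate}

\section{Proofs in Section~\ref{sec:main}}\label{app:main}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:snapshot}}]
(i) The function $\tilde r_j$ is an infimum of affine functions with slopes in $[0,H]$. Hence $\varphi_j$ is non-increasing with values in $[0,H]$. It remains to consider $\tau<H$. For $\tau'\in[\tau,H]$ and $v\ge\tau$,
\[
(v-\tau)\rho_j(v)\le(v-\tau')^+\rho_j(v)+(\tau'-\tau)\rho_j(\tau).
\]
Therefore $\tau z+\Pi_j(\tau)\le\tau'z+\Pi_j(\tau')$ whenever $z\ge\rho_j(\tau)$. For such $z$, the infimum defining $\tilde r_j$ can be restricted to slopes at most $\tau$. This gives $\varphi_j(z)\le\tau$.

(ii) Let $\tau=r_j^+(y)/y$. If $\tau\ge H$, the integral is at most $Hy\le r_j^+(y)$. Suppose that $\tau<H$. If $\rho_j(v)>y$, then $v\le v_j(y)\le\tau$. If $\rho_j(v)\le y$, then $v\rho_j(v)\le r_j^+(y)$. Thus $\Pi_j(\tau)\le r_j^+(y)$, and
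\[
\int_0^y\varphi_j\le\tilde r_j(y)\le\tau y+\Pi_j(\tau)\le2r_j^+(y).
\]

(iii) Since $\tilde r_j(0)=\Pi_j(H)$, and $v\rho_j(v)\le\tau\rho_j(v)+\Pi_j(\tau)$ for every $\tau$, we have
\begin{equation}\label{eq:virtual}
v\rho_j(v)\le\Pi_j(H)+\int_0^{\rho_j(v)}\varphi_j(z)\,dz .
\end{equation}
Give a class $j$ customer with valuation $V$ the \emph{rank} $z=\rho_j(\mu_jV)$. Because $F_j$ is continuous, arrival times and ranks form a Poisson process with intensity $\mu_j\,ds\,dz$ on $[0,\infty)\times[0,\rho_j(0)]$. Almost surely, a customer accepts the price rate $v$ exactly when her rank is at most $\rho_j(v)$.

While $v$ is on offer to class $j$, expected revenue accrues at rate $v\rho_j(v)$. The sum of $\varphi_j(z)/\mu_j$ over admitted customers accrues at expected rate $\int_0^{\rho_j(v)}\varphi_j$. By \eqref{eq:virtual}, the expected revenue of any dynamic policy over $[0,t]$ is at most
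\[
t\sum_j\Pi_j(H)+\E\sum_{\text{admitted by }t}\frac{\varphi_j(z)}{\mu_j}.
\]
A customer's service time is independent of her rank and of the decision to admit her, so we may replace $1/\mu_j$ by her service time. Let $D_j$ denote a generic class $j$ service time. Service that takes place after time $t$ contributes at most $H\sum_j\Lambda_j\int_0^t\E(D_j-s)^+ds=o(t)$. The remaining contribution is
\[
\int_0^t\E\sum_{\text{in service at }s}\varphi_j(z)\,ds .
\]

Fix $s$, and consider all customers who would be present at time $s$ if everyone were admitted. Their ranks form independent Poisson processes, one per class, with intensity $\mu_j\int_0^s\Prb(D_j>s')\,ds'\le1$. We may therefore couple them to be subsets of the points $z_{j,i}$. The customers actually in service are among them, and their class counts $x$ lie in $\X$. Since $\varphi_j$ is non-increasing, their total is at most $\sum_j\sum_{i\le x_j}\varphi_j(z_{j,i})$. Divide by $t$ and let $t\to\infty$.
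\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:reduce}}]
We apply Lemma~\ref{lem:snapshot} with $H=2S$.

\emph{Premium customers.} For the loads $y_j=\rho_j(H)$, Lemma~\ref{lem:basic}(ii) gives $S\ge H|y|/(1+|y|)$, so $|y|\le1$. Any price rates $v_j\ge H$ therefore induce a total load of at most one. By Lemma~\ref{lem:basic}(i), they satisfy $\sum_jv_j\rho_j(v_j)\le eS$. Hence $\sum_j\Pi_j(H)\le eS$.

Next, call a pair $(j,i)$ \emph{light} if $z_{j,i}\le2B$. Among the other pairs, call it \emph{heavy} if $i>B$ and $z_{j,i}\ge i/2$, and \emph{exceptional} otherwise. We bound the contribution of each type to the maximum in Lemma~\ref{lem:snapshot}(iii).

\emph{Exceptional pairs.} By \eqref{eq:chernoff}, the expected number of exceptional pairs in each class is at most
\[
B\,\Prb(z_{j,B}>2B)+\sum_{i>B}\Prb(z_{j,i}<i/2)\le Be^{-0.3B}+6e^{-B/6}\le9e^{-B/6}\le\frac1{2M}.
\]
Each contributes at most $H$, so their expected total is at most $S$.

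\emph{Heavy pairs.} Fix $x\in\X$ and let $J=\{j:x_j>B\}$. By Lemma~\ref{lem:snapshot}(ii), heavy pairs contribute at most
\[
\sum_{j\in J}\sum_{i\le x_j}\varphi_j(i/2)\le2\sum_{j\in J}\int_0^{x_j/2}\varphi_j\le4\sum_{j\in J}r_j^+(x_j/2).
\]
Take any loads with $y_j\le x_j/2$ on $J$ and $y_j=0$ elsewhere, and let $N$ be Poisson with these means. By \eqref{eq:chernoff}, with probability at least $1-Me^{-B/6}\ge17/18$ we have $N_j<x_j$ for all $j\in J$. On this event, $N+e_j\le x$ for all $j\in J$. Lemma~\ref{lem:basic}(i) now gives $S\ge\frac{17}{18}\sum_{j\in J}r_j^+(x_j/2)$. Thus heavy pairs contribute at most $72S/17$.

\emph{Light pairs.} Realize $N_j^\tau$ as the number of points $z_{j,i}\le y_j^\tau$. By Lemma~\ref{lem:snapshot}(i), a light pair with $\varphi_j(z_{j,i})>\tau$ is one of these points. For any $x\in\X$, the number of such pairs with $i\le x_j$ is therefore at most $\sum_j\min\{x_j,N_j^\tau\}\le f(N^\tau)$. Integrating over $\tau$ shows that light pairs contribute at most $\int_0^Hf(N^\tau)\,d\tau$.

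The lemma follows because $e+1+72/17<8$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:container}}]
Assume \eqref{eq:hyp} with $a\ge2^{10}$. We show that every feasible state consists of a small part and a remainder that lies in a set of classes of small total load, where the set is determined by the small part.

\emph{One round.} Let $W$ be a set of classes with $|y_W|\le b\bar m$, where $b\ge e$. We claim that each $u\in\X$ can be assigned a set $W(u)\subseteq W$ such that:
\begin{enumerate}
\item[(a)] $|y_{W(u)}|\le8\sqrt b\,\bar m$;
\item[(b)] every $x\in\X$ supported on $W$ has some $u\le x$ with $|u|\le8\bar m$ and $x-u$ supported on $W(u)$.
\end{enumerate}
Let $\theta=b^{-1/4}$ and define
\[
Z_u(y):=\sum_{x\ge0:\,x+u\in\X}\frac{y^x}{x!},\qquad\psi(u):=Z_u(\theta y_W).
\]
Note that $\psi(u)=0$ for $u\notin\X$. For $u\in\X$, downward closure and Lemma~\ref{lem:basic}(iii) give
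\begin{equation}\label{eq:psi}
1\le\psi(u)\le Z_u(y_W)\le Z(y_W)\le e^{\bar m(1+\ln b)}\le\theta^{-8\bar m}.
\end{equation}
The function $s\mapsto\ln Z_u(e^sy_W)$ is convex. Its derivative at $\ln\theta$ is at most the slope of its chord over $[\ln\theta,0]$. By \eqref{eq:psi}, this means
\[
\sum_{j\in W}\theta y_j\frac{\psi(u+e_j)}{\psi(u)}\le\frac{\ln Z_u(y_W)-\ln\psi(u)}{\ln(1/\theta)}\le8\bar m .
\]
Define $W(u):=\{j\in W:\psi(u+e_j)\ge\theta\psi(u)\}$. Then $\theta^2|y_{W(u)}|\le8\bar m$, which is (a).

For (b), choose $u\le x$ to minimize $\theta^{-|u|}\psi(u)$. Comparing with $u=0$ and using \eqref{eq:psi} gives $\theta^{-|u|}\le\psi(0)\le\theta^{-8\bar m}$, so $|u|\le8\bar m$. If $u_j<x_j$, comparing with $u+e_j$ gives $j\in W(u)$. This proves the claim.

\emph{Iteration.} Let $a_i:=64(a/64)^{2^{-i}}$, so that $a_0=a$, $a_{i+1}=8\sqrt{a_i}$, and $a_i\ge64$. For $r:=\lceil\log_2\ln(a/64)\rceil$, we have $a_r\le64e$. Start from the set of all classes and apply the claim $r$ times, with $b=a_0,\dots,a_{r-1}$. This assigns to each tuple $\mathbf u=(u^1,\dots,u^r)\in\X^r$ a set $W(\mathbf u)$ of total load at most $64e\bar m$.

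Apply (b) to $x$, then to $x-u^1$, and so on. We find that every $x\in\X$ has a tuple $\mathbf u$ whose sum $u$ satisfies $u\le x$ and $|u|\le8r\bar m$, with $x-u$ supported on $W(\mathbf u)$.

\emph{Counting.} Take $x$ to attain $f(N)$. For any $\beta>1$, we obtain
\[
\beta^{f(N)-8r\bar m}\le\sum_{\mathbf u}\binom Nu\,\beta^{\sum_{j\in W(\mathbf u)}(N_j-u_j)},
\]
where the sum is over tuples whose sum $u$ lies in $\X$ and has $|u|\le8r\bar m$. For Poisson $N$ and any non-negative function $h$, we have $\E[\binom Nu h(N-u)]=(y^u/u!)\,\E h(N)$. Each term therefore has expectation at most $(y^u/u!)\,e^{64e\beta\bar m}$. A given $u$ arises from at most $r^{|u|}$ tuples, so
\[
\E\,\beta^{f(N)-8r\bar m}\le r^{8r\bar m}\,Z(y)\,e^{64e\beta\bar m}.
\]
Jensen's inequality and Lemma~\ref{lem:basic}(iii) yield
\[
\frac{\E f(N)}{\bar m}\le8r+\frac{8r\ln r+1+\ln a+64e\beta}{\ln\beta}.
\]
Choose $\beta=\ln a/\ln\ln a$. Since $r=O(\ln\ln a)$, the right-hand side is $(1+o(1))\ln a/\ln\ln a$.
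\end{proof}

\section{Proofs in Section~\ref{sec:tight}}\label{app:tight}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:dyn}}]
Let $\eta=1/(4T)$, and let $I$ be the number of positions. Take $\Gamma$ so large that $Ie^{-\eta\Gamma}\le1/10$.

For each layer $t$, divide time into \emph{periods} of length $1/\mu_t$. The first $\eta$ fraction of a period is its \emph{window}, and the last $\eta$ fraction is its \emph{guard}. Because $\eta\Gamma$ is an integer, a period of layer $t$ is either contained in or disjoint from each window and guard of an earlier layer. Call it \emph{active} if it is disjoint from all of them. A fraction of at least $1-2\eta T=1/2$ of the periods of layer $t$ is active.

The policy stores a message $w$ that is consistent with all customers in service, starting from $w=0$. It sells in layer $t$ only during the window of an active period, and only while all later layers are empty. At such times, for each vacant position $i$ in layer $t$, it opens the $q$ classes with labels $(\alpha,h_i(w))$, $\alpha\in\mathbb F_q$. Their price is $\omega_i/\mu_t$, which every customer accepts. After a sale with symbol $\alpha$, it sets $w_i=\alpha$. This changes only the label of $i$ and labels in later layers, which are empty. Hence $w$ stays consistent and the state stays feasible.

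Fix a position $i$ in layer $t$ and an active period of that layer starting at time $s$. No later layer admits anyone during the preceding guard or the current window. The probability that some later layer is non-empty at time $s$ is therefore at most $Ie^{-\eta\Gamma}\le1/10$. Position $i$ has admitted no one for at least $(1-\eta)/\mu_t$ units of time, so it is occupied with probability at most $e^{-3/4}<1/2$.

Thus, with probability at least $2/5$, position $i$ is vacant and all later layers are empty at time $s$. In that case $q$ classes stay open at $i$ until a sale occurs or the window ends. Their expected number of arrivals in the window is $q\eta/T\ge1$. A sale at $i$ therefore occurs with probability at least $\frac25(1-1/e)>\frac14$. The revenue rate from position $i$ is at least
\[
\frac12\cdot\mu_t\cdot\frac14\cdot\frac{\omega_i}{\mu_t}=\frac{\omega_i}8 .
\]
Summing over positions gives $T/8$.

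This policy uses a clock and a stored message, but it only opens or closes classes at fixed prices. These choices define a finite continuous-time Markov decision process on $\X$ in which the empty state is always reachable. Its optimal average reward is attained by a stationary policy \citep[Chapter 11]{puterman}, which is inventory-based.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:code}}]
Group the layers into consecutive blocks $k=0,\dots,K-1$ of $D$ layers each. Every layer in block $k$ has $2^k$ positions, each of weight $2^{-k}$. The valuation rates lie in $[2^{1-K},2]$, so the spread is at most $2^K$.

Let $R_s=\lceil D2^{-s/2}\rceil$. Consider a position $i$ in block $k$ and an integer $0\le s\le\min\{k,\sigma\}$. Choose, independently and uniformly at random, a linear map $h_{i,s}$ into $\mathbb F_q^{R_s}$. Its input consists of the symbols that lie both in blocks $0,\dots,k-s$ and in layers before that of $i$. Let $h_i$ be the concatenation of these maps. There are fewer than $D2^K$ positions, and a label has at most $1+\sum_{s=0}^\sigma R_s\le4D+\sigma+2$ symbols. This gives the bound on the number of classes.

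Fix $(k,s)$, and put $d=D2^{k-s+1}$ and $u=8\cdot2^{k-s/2}$. Blocks $0,\dots,k-s$ contain fewer than $d$ positions. Fix a non-zero assignment $w$ of symbols to these blocks. Let $Y$ count the positions $i$ in block $k$ that lie in layers after the first non-zero layer of $w$ and have $h_{i,s}(w)=0$. Then $Y$ is a sum of at most $D2^k$ independent indicators, each with mean $q^{-R_s}$. We have
\[
\frac{eD2^k}{u}=\frac{eD2^{s/2}}8\le\frac{e\sqrt2}{8}\,T\le\sqrt q,\qquad R_su\ge4d .
\]
Chernoff's bound gives
\[
\Prb(Y\ge u)\le\Big(\frac{eD2^kq^{-R_s}}u\Big)^u\le q^{-R_su/2}\le q^{-2d}.
\]
There are at most $q^d$ choices of $w$ and at most $K^2$ pairs $(k,s)$, and $d\ge2$. The total failure probability is at most $K^2/q^2<1$. Hence we can fix the maps so that $Y<u$ in every case.

Now let $w$ be a non-zero message whose first non-zero layer lies in block $k_0$. For each block $k\ge k_0$, use $s=\min\{k-k_0,\sigma\}$. In that block, the positions after the first non-zero layer with $h_i(w)=0$ have total weight less than $2^{-k}u=8\cdot2^{-s/2}$. Summing over blocks gives less than
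\[
8\sum_{s\ge0}2^{-s/2}+8K2^{-\sigma/2}<28+8=36 .\qedhere
\]
\end{proof}

\section{Proofs in Sections~\ref{sec:list} and~\ref{sec:routing}}\label{app:ext}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:list}}]
Write $\R_k$ for the revenue of policy $k$. If $\rho_j(H)\ge1/M$, then $r_j(1/M)\ge2b$, which contradicts the definition of $b$. Thus policy $0$ has total load at most one, and Lemma~\ref{lem:basic}(i) gives $\sum_j\Pi_j(H)\le2e\R_0$.

If only class $j$ is open and $y_j\le c_j$, then state $c_j$ is no more likely than state $c_j-1$. The blocking probability is then at most $1/2$. It follows that $b\le2\R^*$.

Let $\tilde N_j^\tau$ be the number of points $z_{j,i}\le\rho_j(\tau)$. By Lemma~\ref{lem:snapshot}(i) and (iii), and since $f(\tilde N^\tau)\le n$ is non-increasing in $\tau$,
\begin{equation}\label{eq:grid}
\R^*\le2e\R_0+\int_0^H\E f(\tilde N^\tau)\,d\tau\le2e\R_0+n\tau_\kappa+\sum_{k=1}^\kappa\tau_k\,\E f(\tilde N^{\tau_k}).
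\end{equation}
Here $n\tau_\kappa\le b/4\le\R^*/2$.

Fix $k\ge1$ and let $x$ attain $f(\tilde N^{\tau_k})$. Form $N$ from $\tilde N^{\tau_k}$ by replacing each coordinate whose mean exceeds $c_j$ with an independent Poisson variable of mean $c_j$. Then $N$ has means $y^k$. A replaced coordinate is at least $c_j\ge x_j$ with probability at least $1/2$, independently of $x$. Since the coordinatewise minimum of $x$ and $N$ is feasible, $\E f(\tilde N^{\tau_k})\le2\E f(N)$.

Lemma~\ref{lem:basic}(ii) gives $|y^k|\le(n+1)\,m(y^k)$ and $\tau_km(y^k)\le\R_k$. Lemmas~\ref{lem:basic}(iii) and~\ref{lem:entropy} then give
\[
\tau_k\,\E f(\tilde N^{\tau_k})\le2\tau_km(y^k)\log_2(e(n+1))\le2\R_k\log_2(8n).
\]
Because $e\le\log_2(8n)$, inequality \eqref{eq:grid} becomes $\R^*\le4\log_2(8n)\sum_{k=0}^\kappa\R_k$. Finally, $\kappa+1\le\log_2(32Mn)\le2\log_2(8n)$.
\end{proof}

We turn to routing. Let $\X$ be the set of class totals of the states in $\mathcal Y$, and define $f$ from $\X$ as before. A static policy is a vector of product loads whose class totals determine the prices. Its stationary distribution is \eqref{eq:product} on $\mathcal Y$. In the rest of this appendix, $Z$ and $m$ refer to $\mathcal Y$. The following lemma replaces Lemma~\ref{lem:container}.

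\begin{lemma}\label{lem:pin}
Let $N$ have independent Poisson coordinates with class means $y$, and let $\bar m\ge1/2$. Suppose that $m(y')\le\bar m$ for all product loads $y'$ whose class totals are at most $y$. Then $\E f(N)\le16000\,d^2\bar m$, where $d=\lceil\ln P\rceil$.
\end{lemma}

\begin{proof}
Let $k=\E f(N)$ and $\ell=\lfloor k/(1000d^2)\rfloor$. It suffices to prove that $\ell\le14\bar m$, since then $k\le1000d^2(14\bar m+1)\le16000d^2\bar m$. Assume that $\ell\ge1$.

The difference $f(N)-f(N-e_j)$ is zero or one, and it is one only if every maximizer has $x_j=N_j$. The Poincar\'e inequality therefore gives
\[
\mathrm{Var}f(N)\le\E\sum_jN_j\big(f(N)-f(N-e_j)\big)^2\le k .
\]
By Chebyshev's inequality, the event $\mathcal E=\{f(N)\ge k/2\}$ has probability at least $1/2$. We condition on $\mathcal E$ and write $\E'$ for the conditional expectation. Choose a state in $\mathcal Y$ with $L=\lceil k/2\rceil$ customers and class totals at most $N$. List the products of its customers in uniformly random order as $\pi_1,\dots,\pi_L$. This sequence is exchangeable.

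\emph{Finding nearly independent products.} Let $h_i$ be the conditional entropy of $\pi_{i+1}$ given $\pi_1,\dots,\pi_i$. By exchangeability, $h_i$ is non-increasing, and it lies in $[0,d]$. Hence some $i\in\{0,\ell,\dots,(d-1)\ell\}$ has $h_i-h_{i+\ell}\le1$. Let $U=(\pi_1,\dots,\pi_i)$, and let $\nu_U$ be the conditional law of $\pi_{i+1}$ given $U$.

Given $U$, each of $\pi_{i+1},\dots,\pi_{i+\ell}$ has law $\nu_U$. The expected relative entropy of their conditional joint law with respect to $\nu_U^{\otimes\ell}$ is $\sum_{s=i}^{i+\ell-1}(h_i-h_s)\le\ell$. That joint law is supported on feasible tuples. If $p_U$ is the probability that $\ell$ independent draws from $\nu_U$ are feasible, the relative entropy is therefore at least $-\ln p_U$. Thus $\E'\ln p_U\ge-\ell$.

Define the product loads $\hat y=8\ell\nu_U$. Keeping only the states with $\ell$ customers in $Z$ gives $Z(\hat y)\ge(8\ell)^\ell p_U/\ell!\ge8^\ell p_U$. Consequently $\E'\ln Z(\hat y)\ge\ell$.

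\emph{Respecting the class loads.} Let $J(U)$ be the set of classes $j$ whose total under $\hat y$ exceeds $y_j$. Then $|y_{J(U)}|\le8\ell$. Write $\nu_U(J(U))$ for the mass of the products in these classes. By exchangeability and $\Prb(\mathcal E)\ge1/2$,
\[
(L-i)\,\E'\nu_U(J(U))\le\E'\sum_{j\in J(U)}N_j\le2\,\E\max_u\sum_{j\in J(u)}N_j ,
\]
where $u$ ranges over the at most $P^{d\ell}$ possible values of $U$. By Jensen's inequality,
\[
\E\max_u\sum_{j\in J(u)}N_j\le\ln\sum_u\E\,e^{\sum_{j\in J(u)}N_j}\le d^2\ell+8(e-1)\ell\le15d^2\ell .
\]
Since $L-i\ge480d^2\ell$, we get $\E'\nu_U(J(U))\le1/16$.

Let $y'$ be $\hat y$ with the classes in $J(U)$ closed. Downward closure gives $Z(\hat y)\le Z(y')e^{|\hat y-y'|}$, and $\E'|\hat y-y'|\le\ell/2$. Hence $\E'\ln Z(y')\ge\ell/2$. On the other hand, $y'$ has class totals at most $y$, and $|y'|\le8\ell$. Lemma~\ref{lem:basic}(iii) with $t=1/32$ gives $\ln Z(y')\le\ell/4+\bar m\ln32$. Therefore $\ell\le4\bar m\ln32\le14\bar m$.
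\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:routing}}]
Let $S=\R^{sta*}$, $B_0=\lceil6\ln(18P)\rceil$, $B=2PB_0$, and $A=2BM$. Define $y^\tau$ and $N^\tau$ with this $B$. Every dynamic policy keeps its class totals in $\X$, so Lemma~\ref{lem:snapshot} applies unchanged. We repeat the proof of Lemma~\ref{lem:reduce}. The bound for premium customers holds after assigning each class to a single route. The bounds for exceptional and light pairs need no change.

For heavy pairs, fix $x\in\X$ and a state $\xi\in\mathcal Y$ with class totals $x$. If $x_j>B$, the class $j$ products $p$ with $\xi_p>B_0$ hold at least $x_j/2$ customers. Any class load of at most $x_j/4$ can thus be split among these products so that each receives a load of at most $\xi_p/2$. By \eqref{eq:chernoff} and Lemma~\ref{lem:basic}(i) applied to $\mathcal Y$,
\[
S\ge\tfrac{17}{18}\sum_{j:x_j>B}r_j^+(x_j/4).
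\]
Since $2\int_0^{x_j/2}\varphi_j\le4\int_0^{x_j/4}\varphi_j\le8r_j^+(x_j/4)$, heavy pairs contribute at most $144S/17$. Altogether,
\[
\R^*\le13S+\int_0^{2S}\E f(N^\tau)\,d\tau .
\]
Any product loads with class totals at most $y^\tau$ come from price rates of at least $\tau$. Their mean occupancy is therefore at most $S/\tau$. For $S/A\le\tau\le2S$, we apply Lemma~\ref{lem:pin} with $\bar m=S/\tau\ge1/2$. For $\tau<S/A$, we use $\E f(N^\tau)\le A$. This gives
\[
\R^*\le\big(14+16000\lceil\ln P\rceil^2\ln(2A)\big)S .
\]
Because $A\le4P^2B_0$, the right-hand side is $O(\ln^3P)\,S$.
\end{proof}

\end{document}
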